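\documentclass[leqno,10pt]{article}

\usepackage{fullpage}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corl}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lapi}{\Delta_\infty}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf The porous medium equation with the infinity-Laplacian.\\
A short proof of existence, regularity and uniqueness\\ of positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Portilheiro and V\'azquez on positive viscosity
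solutions of $\rho_t=\lapi(\rho^m)$ in an arbitrary bounded domain. It rests on one estimate
for the difference of a subsolution and a supersolution, obtained by doubling the space
variable and penalizing with a cone whose vertex is rounded at an exponentially growing scale.
This estimate yields comparison, continuity of the Perron solution and Lipschitz bounds. Neither
a regularized equation nor classical parabolic theory is needed. We also show that the Lipschitz
assertion of the original theorem needs a qualification at the initial time.
\end{abstract}

\section{Introduction}\label{S:intro}

Portilheiro and V\'azquez \cite{PV} introduced the equation
\begin{equation}\label{E:density}
 \rho_t=\lapi(\rho^m),\qquad m>1,\qquad
 \lapi\phi:=|D\phi|^{-2}\,D^2\phi\,D\phi\cdot D\phi,
\end{equation}
as a model of porous medium diffusion that acts along the gradient alone. Their theory is
formulated for the pressure $u=\frac{m}{m-1}\rho^{m-1}$, which satisfies
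\begin{equation}\label{E:pressure}
 u_t=k\,u\,\lapi u+|Du|^2,\qquad k=m-1.
\end{equation}
Its foundation is \cite[Theorem~1.1]{PV}, which solves the Dirichlet problem for strictly
positive data. The purpose of this note is to simplify the proof of that theorem.

\subsection{\bf Results}

Let $\Omega\subset\R^d$ be any bounded open set, let $Q=\Omega\times(0,T)$, and let $\Gamma$ be
the parabolic boundary of $Q$. Viscosity solutions are those of \cite{PV}; the definition is
recalled in Section~\ref{S:visc}.

\begin{theorem}\label{T:main}
Let $g\in C(\Gamma)$ with $0<c\leq g\leq M$. Equation \eqref{E:pressure} has a viscosity
solution $u\in C(\Qb)$ with $u=g$ on $\Gamma$ and $c\leq u\leq M$. It has the following
properties.
\begin{itemize}
\item[(a)] If $\omega$ is a concave modulus of continuity of $g$, then
\[
 |u(x,t)-u(y,s)|\leq C\,\omega\big(|x-y|+|t-s|^{1/2}\big)\quad\text{in }\Qb,
\]
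where $C$ depends only on $k$, $c$, $M$, $T$ and $\diam\Omega$.
\item[(b)] If $g$ is Lipschitz, there is a constant $C'$ such that
\[
 |u(x,t)-u(y,s)|\leq C'\Big(|x-y|+\frac{t-s}{t}\Big)
 \quad\text{for }x,y\in\Ob,\ 0\leq s<t\leq T.
\]
If moreover $g(\cdot,0)\in C^2(\Omega)$ has bounded second derivatives, then $u$ is Lipschitz
in $(x,t)$ on all of $\Qb$.
\item[(c)] If $g$ is Lipschitz in $t$ on $\del\Omega\times[0,T]$, uniformly in $x$, then $u$ is
the only viscosity solution with data $g$.
\end{itemize}
\end{theorem}

In \cite[Theorem~1.1]{PV} it is stated, without further qualification, that Lipschitz data give
a Lipschitz solution. By (a) and (b), this is true in the space variable and for the parabolic
distance on all of $\Qb$, and it is true jointly in $(x,t)$ for $t\geq\tau>0$. It is true jointly
on all of $\Qb$ when $g\in C^2(\Qb)$, which is the hypothesis of the time estimate
\cite[Theorem~6.2]{PV}. For general Lipschitz data the joint assertion is false at $t=0$, so
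some qualification is unavoidable.

\begin{prop}\label{P:example}
For every $\Omega$ and $x_0\in\Omega$ there is a Lipschitz function $g\geq1$ on $\Gamma$ whose
solution satisfies $u(x_0,t)-u(x_0,0)\geq(2kt/\pi)^{1/2}$ for $0\leq t\leq T$.
\end{prop}

\subsection{\bf Method and earlier work}

The proof in \cite{PV} adapts the scheme of Juutinen and Kawohl \cite{JK}. It solves a
two-parameter regularization classically, derives in turn time, H\"older and Lipschitz
estimates, and passes to two successive limits. Comparison is proved separately. We know of no
later proof of the theorem. Bhattacharya and Marazzi \cite{BM} apply Perron's method to doubly
nonlinear equations $f(w)w_t=H(Dw,D^2w)$, but for nonconstant $f$ they require $f$ to be
increasing and $H$ to be continuous and homogeneous of degree greater than one. All of these
conditions fail here.

The obstacle to a direct proof is that the diffusion coefficient depends on the unknown, so that
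a solution plus a constant is not a solution. After a change of unknown the equation reads
$w_t=\sigma(w)^2\lapi w$. If $\kappa$ is the Lipschitz constant of $\sigma$, then a bound
$w(x,t)-v(y,t)\leq\psi(|x-y|,t)$ between a subsolution and a supersolution, with $\psi$ convex
in $r=|x-y|$, should persist when $\psi_t\geq\kappa^2\psi^2\psi_{rr}$. Our observation is that
\[
 \psi(r,t)=L\big(r^4+h^4e^{4Kt}\big)^{1/4}
\]
satisfies this inequality with $K$ \emph{independent of $h$}. As $h\to0$ it tends to the cone
$Lr$, and so comparison and the Lipschitz bound are obtained together, for merely
semicontinuous functions. This is what Perron's method needs. Keeping $h>0$ gives the Lipschitz
bounds in time.

The remaining ideas are known. Estimating a modulus of continuity by a two-point maximum
principle goes back to Kruzhkov and to Ishii and Lions \cite{IL}; the form used here is closest
to Andrews and Clutterbuck \cite{AC} and Li \cite{Li}, where the coefficients do not depend on
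the unknown. Rounding $|r|$ so that its second derivative is absorbed by a squared increment of
$\sigma$ is the device of Yamada and Watanabe \cite{YW} for stochastic equations. The quartic
vertex is usual for singular operators \cite{CGG}. Barriers centred at boundary points are used
in \cite{JK,PV}, and deducing time regularity from space regularity by a barrier is classical.
The scaling $\lambda u(x,\lambda t)$ is that of B\'enilan and Crandall \cite{BC}, and its use
for uniqueness follows the idea of \cite[Theorem~3.3]{PV}. No result of \cite{PV} is used.

Section~\ref{S:visc} contains the definitions and the three general facts on viscosity solutions
that we quote. The main estimate is in Section~\ref{S:comparison}, and solutions are constructed
in Section~\ref{S:exist}. Theorem~\ref{T:main} is deduced in Section~\ref{S:proof}, and
Proposition~\ref{P:example} in Section~\ref{S:example}.

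\medskip
\noindent{\bf Notations}

We write $\Gamma=(\Ob\times\{0\})\cup(\del\Omega\times[0,T])$ and
\[
 \Sigma:=\{(x,y,t)\in\Ob\times\Ob\times[0,T] \mid (x,t)\in\Gamma\text{ or }(y,t)\in\Gamma\}.
\]
Lipschitz constants and moduli of continuity on $\Gamma$ refer to the distance $|x-y|+|t-s|$.
Moduli are increasing and concave, with $\omega(0)=\omega(0+)=0$. Every bounded equicontinuous
family on $\Gamma$ has a common modulus of this kind. The upper and lower semicontinuous
envelopes of $W$ are $W^*$ and $W_*$.

For a symmetric matrix $X$ and $p\neq0$ we put $\lapi^\pm(p,X):=Xp\cdot p/|p|^2$, while
$\lapi^+(0,X)$ and $\lapi^-(0,X)$ are the largest and the smallest eigenvalue of $X$. Thus
$\lapi^+$ is upper semicontinuous and $\lapi^-$ is lower semicontinuous. We abbreviate
$\lapi^\pm(D\phi,D^2\phi)$ to $\lapi^\pm\phi$.

\section{Viscosity solutions}\label{S:visc}

\begin{defn}[{\cite[Section~2]{PV}}]\label{D:visc}
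A nonnegative $u\in C(\Qb)$ is a \textbf{viscosity solution} of \eqref{E:pressure} if the
following hold.
\begin{itemize}
\item[(i)] If $\phi\in C^{2,1}$ touches $u$ from above at a point of $Q$, then
$\phi_t\leq k\phi\lapi^+\phi+|D\phi|^2$ there.
\item[(ii)] If $\phi\in C^{2,1}$ touches $u$ from below at a point of $Q$ where $u>0$, then
$\phi_t\geq k\phi\lapi^-\phi+|D\phi|^2$ there.
\item[(iii)] If $z$ is a classical moving free-boundary subsolution, with $z<u$ on the support
of $z(\cdot,t_1)$ and on $\del\Omega\times[t_1,t_2]$, then $z\leq u$ for $t_1\leq t\leq t_2$.
\end{itemize}
\end{defn}

All that we need to know about the functions $z$ in (iii) is that they are continuous and
nonnegative, and that on $\{z>0\}$ they are smooth and satisfy $z_t\leq kz\lapi^+z+|Dz|^2$. For
a positive function, we call (i) the \emph{subsolution} property and (ii) the
\emph{supersolution} property. As usual, it makes no difference if contact at time $t_0$ is
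required only for $t\leq t_0$, with $t_0=T$ allowed: one makes the contact strict and adds
$\pm\eta/(t_0-t)$ to $\phi$.

\subsection{Removing the gradient term}

Let $\gamma:=1+1/k$. If $\phi>0$ is of class $C^{2,1}$ and $\chi=\phi^\gamma$, then
\[
 \chi_t-k\chi^{1/\gamma}\lapi^\pm\chi
 =\gamma\phi^{\gamma-1}\big(\phi_t-k\phi\lapi^\pm\phi-|D\phi|^2\big).
\]
Given a compact interval $J\subset(0,\infty)$, put $\sigma(\xi)=(k\xi^{1/\gamma})^{1/2}$ on $J$
and extend $\sigma$ by constants on both sides. A positive function $u$ with $u^\gamma\in J$ is
then a subsolution (supersolution) of \eqref{E:pressure} if and only if $w=u^\gamma$ is a
subsolution (supersolution) of
\begin{equation}\label{E:w}
 w_t=\sigma(w)^2\lapi w.
\end{equation}
Here a subsolution of \eqref{E:w} is a bounded upper semicontinuous function on $\Qb$ such that
$\phi_t\leq\sigma(\phi)^2\lapi^+\phi$ wherever a test function $\phi$ touches it from above in
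$Q$. Supersolutions are defined symmetrically, with $\lapi^-$, and a solution is a continuous
function that is both. Until Section~\ref{S:proof} we use only that, for some positive constants
$a_0$, $a_1$, $\kappa$,
\begin{equation}\label{E:sigma}
 a_0\leq\sigma^2\leq a_1,\qquad |\sigma(\xi)-\sigma(\xi')|\leq\kappa|\xi-\xi'|
 \quad\text{on }\R.
\end{equation}

\subsection{Standard facts}

The first two facts hold for degenerate elliptic equations in general. They require neither a
comparison principle nor monotonicity in the unknown. See \cite[Section~2]{CGG} or
\cite[Chapter~2]{G}; the method is due to Ishii \cite{I}.

\begin{itemize}
\item[(F1)] \emph{Stability.} A continuous function that is a supremum of subsolutions is a
subsolution, and likewise for infima of supersolutions. A uniform limit of solutions is a
solution.
\item[(F2)] \emph{Perron's method.} If $\underline w\leq\overline w$ are a continuous
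subsolution and a continuous supersolution, there is a function $W$ with
$\underline w\leq W\leq\overline w$ such that $W^*$ is a subsolution and $W_*$ is a
supersolution.
\item[(F3)] \emph{Theorem on sums} \cite[Theorem~8.3]{CIL}. Let $w$ be a subsolution and $v$ a
supersolution of \eqref{E:w}. Suppose that $w(x,t)-v(y,t)-\Psi(x,y,t)$ has a local maximum at a
point of $\Omega\times\Omega\times(0,T)$ near which $\Psi$ is smooth, and let $H$ be the Hessian
of $\Psi$ in $(x,y)$ there. For every $\eta>0$ there are symmetric matrices $X,Y$ such that, at
that point,
\[
 \Psi_t\leq\sigma(w)^2\lapi^+(D_x\Psi,X)-\sigma(v)^2\lapi^-(-D_y\Psi,Y),\qquad
 \begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq H+\eta H^2.
\]
\end{itemize}
In (F3) we have inserted the limiting jets given by \cite{CIL} into the equation, using the
semicontinuity of $\lapi^\pm$. The side condition of \cite[Theorem~8.3]{CIL} holds because the
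equation bounds the time component of a superjet of $w$ or of $-v$ from above by $a_1$ times the
norm of its matrix component.

We use (F3) only through the next lemma.

\begin{lemma}\label{L:twopoint}
Let $w$ be a subsolution and $v$ a supersolution of \eqref{E:w}, and let $\psi(r,t)$ be smooth.
Suppose that $w(x,t)-v(y,t)-\psi(|x-y|,t)$ has a local maximum at
$(x,y,t)\in\Omega\times\Omega\times(0,T)$, and put $r=|x-y|$. Assume either that $r>0$ and
$\psi_r(r,t)>0$, or that $r=0$ and $\psi$ is a smooth function of $(r^4,t)$. Then
\[
 \psi_t(r,t)\leq\big(\sigma(w(x,t))-\sigma(v(y,t))\big)^2\,\psi_{rr}(r,t).
\]
\end{lemma}

\begin{proof}
Apply (F3) with $\Psi=\psi(|x-y|,t)$. If $r=0$, then $H=0$, so $X\leq0\leq Y$ and
$\psi_t\leq0$; also $\psi_{rr}=0$. If $r>0$, let $\nu=(x-y)/r$. Then
$D_x\Psi=-D_y\Psi=\psi_r\nu\neq0$, and
$H=\left(\begin{smallmatrix}B&-B\\-B&B\end{smallmatrix}\right)$ with $B\nu=\psi_{rr}\nu$. Write
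$\sigma_1=\sigma(w(x,t))$ and $\sigma_2=\sigma(v(y,t))$. Testing the matrix inequality on
$(\sigma_1\nu,\sigma_2\nu)$ gives
\[
 \psi_t\leq\sigma_1^2\,X\nu\cdot\nu-\sigma_2^2\,Y\nu\cdot\nu
 \leq(\sigma_1-\sigma_2)^2\big(\psi_{rr}+2\eta\psi_{rr}^2\big).
\]
Let $\eta\to0$.
\end{proof}

\section{Comparison}\label{S:comparison}

The following estimate is the main step.

\begin{theorem}\label{T:key}
Let $w$ be a subsolution and $v$ a supersolution of \eqref{E:w}. Suppose that, for some $L>0$
and $h\geq0$,
\[
 w(x,t)-v(y,t)\leq L\max\{|x-y|,h\}\quad\text{on }\Sigma.
\]
Then, with $K=6\kappa^2L^2$,
\[
 w(x,t)-v(y,t)\leq L\big(|x-y|+he^{Kt}\big)\quad\text{for all }x,y\in\Ob,\ 0\leq t<T.
\]
\end{theorem}

\begin{proof}
Step 1. We may assume $h>0$, since the case $h=0$ follows by letting $h\downarrow0$. Put
$\eps=he^{Kt}$ and $\zeta(r,t)=(r^4+\eps^4)^{1/4}$. Then $\max\{r,h\}\leq\zeta\leq r+\eps$, and
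\[
 \zeta_r=\frac{r^3}{\zeta^3},\qquad \zeta_t=\frac{K\eps^4}{\zeta^3},\qquad
 \zeta_{rr}=\frac{3r^2\eps^4}{\zeta^7}.
\]
Since $r\leq\zeta$ and $h\leq\eps\leq\zeta$, we get
\begin{equation}\label{E:zeta}
 \zeta^2\zeta_{rr}\leq\frac3K\,\zeta_t,\qquad 0\leq\zeta_{rr}\leq\frac3h.
\end{equation}

Step 2. It is enough to show that $w(x,t)-v(y,t)\leq L\zeta(|x-y|,t)$ for $t<T$. Suppose not.
Then $S:=\sup w-\inf v>0$. Fix $N>6\kappa^2LS/h$ and let $\theta(t)=e^{Nt}/(T-t)$, so that
$\theta'\geq N\theta$. The upper semicontinuous function
\[
 \frac{w(x,t)-v(y,t)-L\zeta(|x-y|,t)}{\theta(t)}
\]
is positive somewhere and is at most $S(T-t)$. Hence it attains a maximum $\mu>0$ on
$\Ob\times\Ob\times[0,T)$. By hypothesis, the maximum point is not in $\Sigma$. So
Lemma~\ref{L:twopoint} applies there with $\psi=L\zeta+\mu\theta$. At that point
$w-v=L\zeta+E$, where $E:=\mu\theta\in(0,S]$. By \eqref{E:sigma} and \eqref{E:zeta},
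\[
 L\zeta_t+NE\leq\kappa^2(L\zeta+E)^2L\zeta_{rr}
 \leq2\kappa^2L^3\zeta^2\zeta_{rr}+2\kappa^2LE^2\zeta_{rr}
 \leq L\zeta_t+\frac{6\kappa^2LS}{h}\,E.
\]
This contradicts the choice of $N$.
\end{proof}

\begin{corl}\label{C:strict}
Let $w,v\in C(\Qb)$ be a subsolution and a supersolution of \eqref{E:w}. If $w<v$ on $\Gamma$,
then $w\leq v$ in $\Qb$. The same holds for positive continuous sub- and supersolutions of
\eqref{E:pressure}.
\end{corl}

\begin{proof}
By compactness there is $r_0>0$ such that $w(x,t)-v(y,t)<0$ at the points of $\Sigma$ with
$|x-y|<r_0$. So the hypothesis of Theorem~\ref{T:key} holds with $h=0$ and $L$ large. Take $x=y$
in its conclusion. For \eqref{E:pressure}, choose $J$ to contain the ranges of the $\gamma$-th
powers of both functions.
\end{proof}

Comparing with constants, we see that a solution of \eqref{E:w} lies between the minimum and the
maximum of its values on $\Gamma$.

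When a solution is compared with itself, the cone need not be rounded.

\begin{lemma}\label{L:cone}
Let $w$ be a solution of \eqref{E:w}, and let $\delta\geq0$, $L>0$. If
$w(x,t)-w(y,t)\leq\delta+L|x-y|$ on $\Sigma$, then this inequality holds for all $x,y\in\Ob$ and
$0\leq t\leq T$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the function $w(x,t)-w(y,t)-\delta-L|x-y|-\eta/(T-t)$ has a
positive maximum. It is attained neither on $\Sigma$ nor where $x=y$. Lemma~\ref{L:twopoint}
then gives $\eta/(T-t)^2\leq0$, which is absurd.
\end{proof}

\section{Existence and regularity}\label{S:exist}

\subsection{Barriers}

Let $R=\diam\Omega$. For $P=(y,s)\in\Gamma$ and $(x,t)\in\Qb$, write $r=|x-y|$ and define
\[
 b_P(x,t):=\begin{cases}
  r+|t-s|+\dfrac{r(2R-r)}{2a_0}&\text{if }y\in\del\Omega,\\[6pt]
  (r^2+2a_1t)^{1/2}+t&\text{if }y\in\Omega,\ s=0.
 \end{cases}
\]
These functions are equicontinuous on $\Qb$. With $A:=1+R/a_0+(2a_1)^{1/2}+T^{1/2}$, they satisfy
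\begin{equation}\label{E:b}
 |x-y|+|t-s|\leq b_P(x,t)\leq A\big(|x-y|+|t-s|^{1/2}\big).
\end{equation}

\begin{lemma}\label{L:barrier}
For all $\alpha\in\R$ and $L>0$, the function $\alpha+Lb_P$ is a supersolution of \eqref{E:w},
and $\alpha-Lb_P$ is a subsolution.
\end{lemma}

\begin{proof}
If $y\in\del\Omega$, then $0<r\leq R$ in $Q$, $\del_rb_P\geq1$ and $\del_r^2b_P=-1/a_0$. So a
test function $\phi$ touching $\alpha+Lb_P$ from below has nonzero gradient, parallel to $x-y$,
and $\sigma^2\lapi\phi\leq-L\leq\phi_t$. If $y\in\Omega$, then $b_P$ is smooth in $Q$. With
$q=(r^2+2a_1t)^{1/2}$ we have $D^2b_P\leq q^{-1}I$, and hence
$\sigma^2\lapi^\pm b_P\leq a_1/q\leq\del_tb_P$. Only the bounds $a_0\leq\sigma^2\leq a_1$ were
used, so the second assertion follows by a change of sign.
\end{proof}

\subsection{The modulus of continuity}

\begin{theorem}\label{T:modulus}
Let $w$ be a solution of \eqref{E:w} whose restriction to $\Gamma$ has modulus $\omega$. Then
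\[
 |w(x,t)-w(y,s)|\leq(2+A^2)\,\omega\big(|x-y|+|t-s|^{1/2}\big)\quad\text{in }\Qb.
\]
\end{theorem}

\begin{proof}
Step 1. Fix $\varrho>0$ and put $\delta=\omega(\varrho)$, $L=\delta/\varrho$. By concavity,
$\omega(r)\leq\delta+Lr$ for all $r\geq0$. For $P\in\Gamma$, \eqref{E:b} therefore gives
$|w-w(P)|\leq\delta+Lb_P$ on $\Gamma$. This inequality extends to $\Qb$ by Lemma~\ref{L:barrier}
and Corollary~\ref{C:strict}, applied with $\delta'>\delta$ in place of $\delta$ and
$\delta'\downarrow\delta$. In particular,
\begin{equation}\label{E:space}
 |w(x,t)-w(y,t)|\leq\delta+AL|x-y|
\end{equation}
on $\Sigma$. By Lemma~\ref{L:cone}, \eqref{E:space} holds everywhere.

Step 2. Fix $y\in\Omega$ and $0\leq s<T$. On the parabolic boundary of $\Omega\times(s,T)$ we
have $t=s$ or $x\in\del\Omega$, so $|w(x,t)-w(x,s)|\leq\delta+L(t-s)$. Together with
\eqref{E:space} at time $s$, this gives
\[
 |w(x,t)-w(y,s)|\leq2\delta+AL\,b_{(y,0)}(x,t-s)
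\]
on that boundary. As in Step 1, the inequality extends to $\Ob\times[s,T]$. By \eqref{E:b}, its
right-hand side is at most $2\delta+A^2L(|x-y|+|t-s|^{1/2})$. Now choose
$\varrho=|x-y|+|t-s|^{1/2}$. The case $y\in\del\Omega$ and the case $s=T$ follow by continuity.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{T:exist}
For every $f\in C(\Gamma)$ there is a solution $w\in C(\Qb)$ of \eqref{E:w} with $w=f$ on
$\Gamma$.
\end{theorem}

\begin{proof}
Step 1. Let $f$ be Lipschitz with constant $L>0$. We can extend the lateral data by $f(x,T)$ to
times beyond $T$, so it suffices to find, for arbitrary $T$, a solution that is continuous on
$\Ob\times[0,T)$. Set
\[
 \underline w:=\sup_{P\in\Gamma}\big(f(P)-Lb_P\big),\qquad
 \overline w:=\inf_{P\in\Gamma}\big(f(P)+Lb_P\big).
\]
These functions are continuous. By Lemma~\ref{L:barrier} and (F1), they are a subsolution and a
supersolution. By \eqref{E:b} and the triangle inequality, $f(P)-f(P')\leq Lb_P+Lb_{P'}$ in
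$\Qb$, so $\underline w\leq\overline w$. Since $b_P(P)=0$, both functions equal $f$ on $\Gamma$.

Let $W$ be given by (F2). Its envelopes also lie between $\underline w$ and $\overline w$, so
they differ from $f(P)$ by at most $Lb_P$, for every $P\in\Gamma$. Thus, by \eqref{E:b},
\[
 W^*(x,t)-W_*(y,t)\leq AL|x-y|\quad\text{on }\Sigma.
\]
Theorem~\ref{T:key} with $h=0$ gives $W^*\leq W_*$ for $t<T$. Hence $W$ is continuous there, and
it is the required solution.

Step 2. For continuous $f$, take Lipschitz functions $f_n\to f$ uniformly on $\Gamma$. They are
uniformly bounded and have a common modulus. The corresponding solutions are therefore uniformly
bounded and, by Theorem~\ref{T:modulus}, equicontinuous on $\Qb$. A subsequence converges
uniformly, and by (F1) its limit is a solution.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Step 1. \emph{Existence and} (a). Take $J=[(c/2)^\gamma,M^\gamma]$ and $f=g^\gamma$, and let $w$
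be given by Theorem~\ref{T:exist}. Then $c^\gamma\leq w\leq M^\gamma$. So $u:=w^{1/\gamma}$
satisfies $c\leq u\leq M$, equals $g$ on $\Gamma$, and has properties (i) and (ii) of
Definition~\ref{D:visc}. If $z$ is as in (iii), then $\max\{z,c/2\}$ is a positive subsolution,
being locally either a constant or the maximum of two subsolutions. It lies strictly below $u$ on
the parabolic boundary of $\Omega\times(t_1,t_2)$, so Corollary~\ref{C:strict} gives $z\leq u$.
Thus $u$ is a viscosity solution. Part (a) follows from Theorem~\ref{T:modulus}, since
$\xi\mapsto\xi^\gamma$ is bi-Lipschitz on $[c,M]$.

\medskip
Step 2. \emph{Proof of} (b). It suffices to prove the estimates for $w$. Below, $C$ denotes
constants that depend only on the data. By Theorem~\ref{T:modulus}, $w$ is Lipschitz in $x$ with
some constant $L>0$. Let $v$ be any solution of \eqref{E:w} that is also $L$-Lipschitz in $x$,
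and put $\delta=\max_\Gamma|w-v|$. On $\Sigma$ we have
\[
 |w(x,t)-v(y,t)|\leq L|x-y|+\delta\leq2L\max\{|x-y|,\delta/L\}.
\]
Theorem~\ref{T:key}, applied in both directions, yields
\begin{equation}\label{E:stab}
 \max_{\Qb}|w-v|\leq2e^{24\kappa^2L^2T}\max_\Gamma|w-v|.
\end{equation}

For $0<\lambda<1$, the function
\[
 u_\lambda(x,t):=\lambda u(x,\lambda t)
\]
is again a positive sub- and supersolution of \eqref{E:pressure}. If $\lambda\geq1/2$, then
$v=u_\lambda^\gamma$ takes values in $J$ and is admissible in \eqref{E:stab}. Since $g$ is
Lipschitz, $|w-v|\leq C(1-\lambda)$ on $\Gamma$, and hence in $\Qb$. As
$|v(x,t)-w(x,\lambda t)|\leq C(1-\lambda)$, we obtain
\[
 |w(x,t)-w(x,\lambda t)|\leq C(1-\lambda).
\]
For $0\leq\lambda<1/2$ this also holds, because $w$ is bounded. Taking $\lambda=s/t$ proves the
first assertion of (b).

Suppose in addition that $g(\cdot,0)$ has bounded second derivatives. Then so does
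$f_0=f(\cdot,0)$. For $C$ large and any $\eta>0$, the functions $f_0-Ct-\eta$ and $f_0+Ct+\eta$
are a subsolution and a supersolution of \eqref{E:w}, and $f$ lies strictly between them on
$\Gamma$. By Corollary~\ref{C:strict}, $|w(x,\tau)-f_0(x)|\leq C\tau$. Hence
$v(x,t)=w(x,t+\tau)$ differs from $w$ by at most $C\tau$ on the parabolic boundary of
$\Omega\times(0,T-\tau)$. Applying \eqref{E:stab} in that cylinder gives
$|w(x,t+\tau)-w(x,t)|\leq C\tau$.

\medskip
Step 3. \emph{Proof of} (c). Let $v$ be any viscosity solution of \eqref{E:pressure} with data
$g$. We first show that $v\geq c$. Let $t_*>0$ be the supremum of the times $t\leq T$ such that
$v>0$ on $\Ob\times[0,t]$. Comparison with constants in $(0,c)$, by Corollary~\ref{C:strict},
gives $v\geq c$ for $t<t_*$. By continuity $v\geq c$ at time $t_*$ as well, which forces $t_*=T$.

Let $\ell>0$ be a Lipschitz constant in $t$ for the lateral data, and put $t_0=\min\{T,c/\ell\}$.
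For $0<\lambda<1$ we have $u_\lambda=\lambda g<g$ at $t=0$. On $\del\Omega\times[0,t_0]$,
\[
 u_\lambda(x,t)\leq\lambda g(x,t)+\lambda(1-\lambda)\ell t
 \leq\lambda g(x,t)+\lambda(1-\lambda)c<g(x,t).
\]
Corollary~\ref{C:strict} gives $u_\lambda\leq v$ for $t\leq t_0$, and $\lambda\to1$ gives
$u\leq v$ there. Exchanging $u$ and $v$, we conclude that $u=v$ for $t\leq t_0$. The step $c/\ell$
does not depend on the initial time, so finitely many repetitions cover $[0,T]$. \qed

\section{A special subsolution. Proof of Proposition~\ref{P:example}}\label{S:example}

We may take $x_0=0$. Let $V(r,t)\geq0$ be the solution of $V_t=\frac k2V_{rr}$ on the line with
$V(r,0)=|r|$, given by the heat kernel. It is even in $r$, and for $t>0$
\[
 |V_r|\leq1,\qquad V_{rr}=\Big(\frac{2}{\pi kt}\Big)^{1/2}e^{-r^2/(2kt)},\qquad
 V(0,t)=\Big(\frac{2kt}{\pi}\Big)^{1/2}.
\]
Let $g(x,t)=1+V(|x|,t)$ on $\Gamma$. Since $|x|$ is bounded away from zero on $\del\Omega$, the
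derivative $V_t$ is bounded there, and $g$ is Lipschitz on $\Gamma$. Let $u$ be the solution with
data $g$, which is unique by Theorem~\ref{T:main}(c).

For $0<\delta<1/2$, the function $z=1-\delta+V(|x|,t)$ is smooth in $Q$. It satisfies $z\geq1/2$
and $\lapi^+z=V_{rr}\geq0$, also at $x=0$. Hence $z_t=\frac k2V_{rr}\leq kz\lapi^+z+|Dz|^2$, and
$z<u$ on $\Gamma$. By Corollary~\ref{C:strict}, $z\leq u$. Letting $\delta\to0$ we find
$u(0,t)-u(0,0)\geq V(0,t)$. \qed

\section*{Comments and open problems}

Sections~\ref{S:comparison} and~\ref{S:exist} apply to every coefficient $\sigma$ that satisfies
\eqref{E:sigma}. The power form of the nonlinearity enters only through the scaling $u_\lambda$.

Our constants degenerate as $c\to0$, and we make no claim about data that vanish. As in
\cite{PV}, uniqueness for positive lateral data that are merely continuous in time is not
settled here.

\begin{thebibliography}{99}

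\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Time-interior gradient estimates for
quasilinear parabolic equations}, Indiana Univ. Math. J. \textbf{58} (2009), 351--380.

\bibitem{BC} Ph.~B\'enilan and M.~G. Crandall, \emph{Regularizing effects of homogeneous
evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press,
1981, 23--39.

\bibitem{BM} T.~Bhattacharya and L.~Marazzi, \emph{On the viscosity solutions to a class of
nonlinear degenerate parabolic differential equations}, Rev. Mat. Complut. \textbf{30} (2017);
arXiv:1610.03549.

\bibitem{CGG} Y.-G. Chen, Y.~Giga and S.~Goto, \emph{Uniqueness and existence of viscosity
solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33}
(1991), 749--786.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, \emph{User's guide to viscosity
solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27}
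(1992), 1--67.

\bibitem{G} Y.~Giga, \emph{Surface Evolution Equations. A Level Set Approach}, Monographs in
Mathematics 99, Birkh\"auser, 2006.

\bibitem{I} H.~Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J.
\textbf{55} (1987), 369--384.

\bibitem{IL} H.~Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order
elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{JK} P.~Juutinen and B.~Kawohl, \emph{On the evolution governed by the infinity
Laplacian}, Math. Ann. \textbf{335} (2006), 819--851.

\bibitem{Li} X.~Li, \emph{Moduli of continuity for viscosity solutions}, Proc. Amer. Math. Soc.
\textbf{144} (2016); arXiv:1511.02184.

\bibitem{PV} M.~Portilheiro and J.~L. V\'azquez, \emph{A porous medium equation involving the
infinity-Laplacian. Viscosity solutions and asymptotic behaviour}, arXiv:1007.2284 (2010).
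Statements and numbering refer to this version.

\bibitem{YW} T.~Yamada and S.~Watanabe, \emph{On the uniqueness of solutions of stochastic
differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

\end{thebibliography}

\end{document}
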